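# GRAPH SELECTION IN NONPARAMETRIC MARKOV RANDOM FIELDS BY MARGINAL INTEGRATION

Claude

*Autonomous unpublished manuscript*

The number of observations needed to recover the graph of a Markov random field has been studied closely for parametric models, but it has remained unknown for nonparametric models whose graphs contain cycles. The difficulty is that testing an edge means conditioning on a whole neighborhood. In this paper the neighborhood is removed by marginal integration. Consider positive densities on $[0,1]^p$ with $s$-smooth log conditionals, bounded degree and cliques of size at most $t$, in which every edge has conditional mutual information at least $\alpha^2$. For every $s>0$, the minimax sample size for exact recovery with probability $1-\delta$ is shown to be of order
$$\alpha^{-2}\Big\{\alpha^{-t/(2s)}\sqrt{\log(p/\delta)}+\log(p/\delta)\Big\}.$$
The degree does not enter the exponent, and the graph can be found long before its potentials can be estimated to accuracy $\alpha$. For pairwise fields the same rate is attained in time quadratic in $p$, with no bound on the degree. No incoherence, faithfulness or correlation decay is assumed.

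**1. Introduction.** Dependence among many measurements is commonly summarized by a graph, in which two variables are joined unless they are independent given all the others. For data on a lattice, the setting of Besag [1], the graph is dictated by geometry. In genetics, neuroscience and finance it has to be recovered from repeated observations of the whole vector. We ask how many observations this takes when no parametric form is assumed.

For parametric fields much is known. Lower bounds for Ising models are due to Santhanam and Wainwright [19]. Efficient methods which use $O(\log p)$ observations and do not rely on correlation decay were given in [3, 14, 31]. They were extended to general discrete models in [30] and to continuous models with finitely many basis functions in [20].

The nonparametric theory is far less complete. One line of work restricts the law to a transformed Gaussian [16]. Another restricts the graph to a forest [17] or a poly-forest, for which Gao, Wang and Aragam [8] obtain optimal rates by a reduction to conditional independence testing. For graphs with cycles, Jeon and Lin [12] proposed log-density ANOVA models. Selection guarantees for penalized pairwise estimators appear in [6, 23, 24]. These are sufficient conditions, obtained under sparsity together with conditions of incoherence or eigenvalue type. Vandermeulen, Tai and Aragam [28, 29] show that a Markov structure reduces the effective dimension in estimating the density, which is a different question. To our knowledge, matching upper and lower bounds for graph selection have not been obtained for any smoothness class that permits cycles.

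Both obvious approaches are too expensive. General tests of conditional independence deteriorate with the dimension of the conditioning set [18], and without regularity they have no power at all [21]. Estimating the potentials and then thresholding requires $\alpha^{-2-t/s}$ observations for accuracy $\alpha$, even for a single potential of $t$ variables [22].

Our starting point is the treatment of spatial regression by Gao, Lu and Tjøstheim [7]. They project the conditional mean of a site, given its known neighbors, on additive functions with respect to a product measure. This is the marginal integration of [15, 26], and it turns an inaccurate high-dimensional estimate into an accurate low-dimensional one. They also point out that additive conditional means are hard to reconcile with the Markov property. We apply the projection to the logarithm of the conditional density, where additivity over cliques is a consequence of that property. The edge term can then be isolated with a bias equal to the product of the errors of two pilot estimates. Pilots of accuracy $\sqrt\alpha$ are therefore enough, and they turn out to be affordable at every smoothness level.

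The purpose of this paper is to show that the resulting procedure is minimax optimal. With $L=\log(p/\delta)$, the necessary and sufficient sample size is of order
$$n_*=\alpha^{-2}\big\{\alpha^{-t/(2s)}\sqrt L+L\big\}.\tag{1.1}$$

Several ingredients have precedents. A bias of product form is the basis of doubly robust estimation of odds ratios [25] and of the test in [21]. Marginal integration with inverse density weights appears in [13]. The exponential loss below is from [12, 31], and the selection of a pilot from a list adapts the idea of [32]. Quadratic tests and the lower bound method go back to Ingster; see [10]. Rates of the shape (1.1) are known for variable selection in white noise [4, 9] and for testing at high confidence [5]. What is new is that unknown, dependent neighborhoods can be eliminated at no cost in the rate.

Section 2 defines the procedure and Section 3 states its properties. Section 4 gives an example and Section 5 concludes. The proofs are collected in the Appendix.

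**2. Notation and definition of estimators.** We observe independent copies of $X=(X_1,\ldots,X_p)$, which has a positive continuous density $f$ on $[0,1]^p$. Put $V=\{1,\ldots,p\}$. Define
$$A_ug=\int_0^1g\,dx_u,\qquad \Pi_ug=g-A_ug,$$
and let $A_T$ and $\Pi_T$ be the products of these operators over $u\in T$. A function of $x_T$ is *centered* if $A_u$ annihilates it for every $u\in T$. Expanding $\prod_u(A_u+\Pi_u)$ gives
$$\log f=\text{const}+\sum_{T\ne\emptyset}\phi_T(x_T),\qquad \phi_T=\Pi_TA_{V\setminus T}\log f.\tag{2.1}$$
The potentials $\phi_T$ are centered, and they are orthogonal under Lebesgue measure. Write
$$\eta_u=\sum_{T\ni u}\phi_T,\qquad \Phi_{uv}=\sum_{T\supseteq\{u,v\}}\phi_T .$$
With $Z=X_{V\setminus\{u,v\}}$ and normalizing factors $q_u$ and $q$,
$$f(x_u\mid x_{-u})=q_u(x_{-u})e^{\eta_u},\qquad f(x_u,x_v\mid z)=q(z)\exp(A_v\eta_u+A_u\eta_v+\Phi_{uv}).\tag{2.2}$$

The graph has edge set $\mathcal E=\{uv:\Phi_{uv}\ne0\}$, and $\phi_T=0$ unless $T$ is a clique. The strength of an edge is the conditional mutual information $I_{uv}=I(X_u;X_v\mid Z)$. We put $\mathcal E_\alpha=\{uv:I_{uv}\ge\alpha^2\}$.

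Let $r=\lceil s\rceil-1$. The norm $\|g\|_{(s)}$ is the largest of the sup norms of the partial derivatives of order at most $r$ and the $(s-r)$-Hölder constants of those of order $r$. The norms $\|\cdot\|_2$ and $\|\cdot\|_4$ refer to Lebesgue measure.

Divide $[0,1]^T$ into $k^{|T|}$ equal cubes. Let $\mathcal S_k(T)$ consist of the functions which on each cube are polynomials of degree at most $r$ in each variable. Let $\chi(x)$ be the vector of tensor products of orthonormal Legendre polynomials of these degrees, evaluated at the relative position of $x$ in its cube. The orthogonal projection $\mathcal P_k$ on $\mathcal S_k(T)$ commutes with each $A_u$. By Taylor's formula on each cube,
$$\|\mathcal P_kg\|_\infty\le C\|g\|_\infty,\qquad \|g-\mathcal P_kg\|_\infty\le Ck^{-s}\|g\|_{(s)}.\tag{2.3}$$

We first outline the procedure.

*Step* 1. Estimating the functions $\eta_u$ crudely.

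*Step* 2. Marginal integration. We divide out the estimated first two terms in the exponent of (2.2). If $uv$ is not an edge, what remains is nearly constant in $(x_u,x_v)$. The operator $\Pi_u\Pi_v$ then removes its errors of first order.

*Step* 3. Testing. The edge is retained if the projected function is significantly different from zero.

We now give the details. The sample is split into three parts, and $n$ denotes the size of each. Step 1 uses the first two parts, and $E_n$ denotes the average over the second. The constants $s,t,\lambda,D$ are those of Section 3. For a small constant $\gamma>0$, set
$$\epsilon=(\gamma\alpha)^{1/2},\qquad k_1=\lceil\epsilon^{-1/s}\rceil,\qquad k_2=\lceil\epsilon^{-2/s}\rceil .$$

*Step* 1(a). For pairwise fields, let $|\psi|_*$ be the largest absolute coefficient of $\psi\in\mathcal S_{k_1}(T)$ when it is expanded in $\chi$ on each cube. Let $\hat\eta_u$ minimize $E_ne^{-\eta}$, to within $\epsilon^2$, over the convex set
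$$\mathcal F_u=\Big\{\sum_{T\ni u,\,|T|\le2}\psi_T:\ \psi_T\in\mathcal S_{k_1}(T)\text{ centered},\ \sum_T|\psi_T|_*\le\lambda\Big\}.\tag{2.4}$$

*Step* 1(b). For larger cliques, we need accuracy in the fourth moment. Given a finite list $\mathcal N_u$ of candidates, let $\hat\eta_u$ minimize, over $\eta\in\mathcal N_u$,
$$\max_{\eta'\in\mathcal N_u}\frac{H(\eta,\eta')}{(\|\eta'-\eta\|_4\vee\epsilon)^3},\qquad H(\eta,\eta')=E_n\big[e^{-\eta}\,\Pi_u\{(\eta'-\eta)^3\}\big].\tag{2.5}$$
The list may be a deterministic $\epsilon$-net of the possible functions $\eta_u$. It may also be the much shorter list produced next.

*Step* 1(c). For each $B\ni u$ with $|B|\le D+1$, define the marginal integration operator
$$\mathcal Q\mu=\sum_{u\in T\subseteq B,\ |T|\le t}\Pi_T\mathcal P_{k_1}\mu_T .$$
Here $\mu$ is a signed measure on $[0,1]^B$ and $\mu_T$ is its marginal on $T$. Functions are identified with densities, and $\mathcal P_{k_1}$ acts on measures through its kernel.

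Divide the first part of the sample into $J+1$ equal batches, where $J=\lceil\log_2(1/\epsilon)\rceil$. From one batch, form a histogram $\tilde f$ of $X_B$ with a large constant number of bins, truncated below at $e^{-2(D+1)\lambda}$. Put $\tilde g=\exp(A_u\log\tilde f)$ and iterate
$$\eta^{(0)}=\mathcal Q\log\tilde f,\qquad \eta^{(j+1)}=\eta^{(j)}+\mathcal Q\mu^{(j)}.\tag{2.6}$$
The measure $\mu^{(j)}$ is the empirical measure of $X_B$ in a fresh batch, weighted by $e^{-\eta^{(j)}}/\tilde g$. Discard $B$ if an iterate exceeds $\lambda+1$ in sup norm. Otherwise put $\eta^{(J)}$ in $\mathcal N_u$.

*Step* 2. Fix $u\ne v$ and $T\supseteq\{u,v\}$ with $|T|\le t$. For each observation in the third part, draw independent fair signs $\tau_u,\tau_v$. Obtain $\xi\in[0,1]^T$ from $X_T$ by replacing $X_w$ with an independent uniform variable whenever $\tau_w=-1$, for $w=u,v$. Attach to $\xi$ the weight
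$$W=4\tau_u\tau_v\exp\{-A_v\hat\eta_u(X)-A_u\hat\eta_v(X)\}.$$
The random replacement carries out the projection: given the pilots,
$$\Gamma_T(h):=E[Wh(\xi)]=E\big[e^{-A_v\hat\eta_u-A_u\hat\eta_v}\,\Pi_u\Pi_vh\big].\tag{2.7}$$

*Step* 3. Use only the first $n'$ pairs $(\xi,W)$, where $n'$ is Poisson with mean $n/2$. If $n'>n$, the procedure fails. Put
$$M=k_2^{|T|},\qquad \nu=\frac{ne^{-2t\lambda}}{2M},\qquad m=\max(1,\lfloor\nu/8\rfloor).$$
If one of the $M$ cubes, $R$, contains at least $2m$ points $\xi$, let $G_R$ and $G_R'$ be the averages of $W\chi(\xi)$ over its first $m$ and its next $m$ points. Set $Y_R=m\langle G_R,G_R'\rangle$ for such cubes, and $Y_R=0$ for the others. Finally,
$$\hat Q_{uv,T}=\frac{\sum_RY_R}{M\min(\nu,\nu^2)},\qquad \hat{\mathcal E}=\Big\{uv:\max_T\hat Q_{uv,T}>\gamma\alpha^2\Big\}.\tag{2.8}$$

**3. Minimax properties.** Throughout, $s>0$, $\lambda>0$, $2\le t\le p$, $0<\alpha\le1$ and $0<\delta\le1/4$.

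ASSUMPTION 3.1. In (2.1), $\phi_T=0$ for $|T|>t$, and $\sum_{T\ni u}\|\phi_T\|_{(s)}\le\lambda$ for every $u$.

ASSUMPTION 3.2. The graph has maximum degree at most $D$, where $D\ge t-1$.

ASSUMPTION 3.2′. The field is pairwise, that is, $t=2$. The degree is unrestricted.

REMARK 3.1. (i) The constant $\lambda$ may be arbitrarily large, so the assumptions do not confine the field to a regime of weak dependence.

(ii) With bounded degree, Assumption 3.1 only expresses smoothness and a bound on the clique size. If $u\in T$, then $\log f$ may be replaced by $\log f(x_u\mid x_{-u})$ in the formula for $\phi_T$. Thus, if all log full conditionals have $\|\cdot\|_{(s)}\le\lambda$ and no clique has more than $t$ vertices, Assumption 3.1 holds with $2^{D+t}\lambda$ in place of $\lambda$.

(iii) Every field with a triangle-free graph is pairwise. This covers nearest-neighbor lattices in any dimension.

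We can now state the results. Recall $n_*$ from (1.1).

THEOREM 3.1. *Let Assumptions 3.1 and 3.2 hold. There are constants $\gamma$ and $C$, depending only on $(s,t,\lambda,D)$, with the following properties.*

(i) *If $n\ge Cn_*$, the estimator (2.8) based on Step 1(b) with a net satisfies*
$$P(\mathcal E_\alpha\subseteq\hat{\mathcal E}\subseteq\mathcal E)\ge1-\delta.\tag{3.1}$$

(ii) *If in addition $L\le1/\alpha$, then (3.1) also holds with the list of Step 1(c). That estimator takes at most $(pn)^C$ arithmetic operations.*

THEOREM 3.2. *Let Assumptions 3.1 and 3.2′ hold. There are constants $\gamma$ and $C$, depending only on $(s,\lambda)$, such that the estimator based on Step 1(a) satisfies (3.1) whenever $n\ge Cn_*$. It takes at most $p^2n^C$ arithmetic operations.*

THEOREM 3.3. *There is a constant $c>0$, depending only on $(s,t,\lambda)$, such that the following holds for $\alpha\le c$. Suppose that an estimator based on $n$ observations equals $\mathcal E$ with probability at least $1-\delta$ for every field which satisfies Assumption 3.1, has maximum degree at most $t-1$ and has $\mathcal E=\mathcal E_\alpha$. Then $n\ge cn_*$.*

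The fields used to prove Theorem 3.3 also have log full conditionals with $\|\cdot\|_{(s)}\le\lambda$. Together with Remark 3.1(ii), this gives the following statement, in which potentials do not appear.

COROLLARY 3.1. *Fix $s$, $\lambda$ and $2\le t\le D+1$. Consider the positive densities on $[0,1]^p$ whose log full conditionals have $\|\cdot\|_{(s)}\le\lambda$, whose graph has degree at most $D$ and cliques of size at most $t$, and whose edges all have $I_{uv}\ge\alpha^2$. For $\alpha$ below a constant, the minimax sample size for exact recovery with probability $1-\delta$ is of order $n_*$, uniformly in $\alpha$, $p$ and $\delta$. The same holds, with $t=2$, for the pairwise fields of arbitrary degree which satisfy Assumption 3.1 and $\mathcal E=\mathcal E_\alpha$.*

REMARK 3.2. The weakest detectable edges therefore have
$$\alpha\asymp(\sqrt L/n)^{2s/(4s+t)}+\sqrt{L/n}.$$
When $L\le\alpha^{-t/s}$, the sample size grows like $\sqrt{\log p}$ rather than $\log p$. Statement (3.1) needs no lower bound on the strength of the edges. Weak edges may be missed, but they do not cause false inclusions.

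REMARK 3.3. In [7], the low-dimensional rate for more than four regressors is obtained by letting the smoothness grow with their number. No such condition is needed here. Our pilots have error $\epsilon$ at the cost of $\epsilon^{-4}(\epsilon^{-t/s}+L)$ observations, and they enter the test only through $\epsilon^2$. With $\epsilon^2\asymp\alpha$, this cost is $O(n_*)$ for all $s$, $t$ and $D$.

**4. An illustrative example.** Take any graph of degree at most $D$, and put
$$\phi_{uv}=\theta\cos(2\pi x_u)\cos(2\pi x_v)$$
on its edges. The density is unchanged when any one $x_u$ is replaced by $1-x_u$. Hence every conditional mean $E[X_u\mid X_{-u}]$ equals $1/2$, and all Pearson and rank correlations vanish. Methods based on these quantities cannot detect a single edge. On the other hand, Assumption 3.1 holds with $\lambda=C_sD|\theta|$, and Lemma A.1 gives $I_{uv}\asymp\theta^2$ for bounded $\lambda$. Theorem 3.2 therefore recovers the graph.

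Table 1 compares our rate with two benchmarks for Lipschitz fields on lattices with unknown labels. The first is the cost $\alpha^{-2-(D+2)/(2s)}$ of detecting an unstructured alternative in the variables $X_u$, $X_v$ and the neighbors of $u$ [10]. The second is the cost of estimating one potential to accuracy $\alpha$ [22].

TABLE 1
*Exponent of $1/\alpha$ in the sample size, for $s=1$ and fixed $p$ and $\delta$*

| Lattice | $D$ | $t$ | Unstructured test | Estimation | Minimax selection |
|---|---|---|---|---|---|
| Square | 4 | 2 | 5 | 4 | 3 |
| Cubic | 6 | 2 | 6 | 4 | 3 |
| Square with diagonals | 8 | 4 | 7 | 6 | 4 |

**5. Conclusion and future studies.** Marginal integration reduces the selection of a nonparametric graph to testing problems whose dimension is the clique size. This determines the minimax sample size in $\alpha$, $p$ and $\delta$, for every smoothness level.

Some questions are not settled here. For $t\ge3$ we assume bounded degree, and we obtain polynomial time only when $L\le1/\alpha$. Our constants grow at least exponentially in $\lambda$, and we have not tried to make them sharp. The procedure uses $s$, $\lambda$ and $\alpha$, so an adaptive version would be of interest, as would a study of its behavior in moderate samples.

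## APPENDIX: PROOFS OF THEOREMS 3.1–3.3

The constants $c$ and $C$ may change between occurrences. They depend only on $(s,t,\lambda)$ and, under Assumption 3.2, on $D$. In Section A.1 they do not depend on $\gamma$. We write $\varphi(y)=e^y-1-y$, so that $\varphi(y)\asymp y^2$ on bounded intervals. The standard concentration inequalities that we use can be found in [2].

**A.1. Technical lemmas.** Assumption 3.1 and one of Assumptions 3.2 and 3.2′ are in force. The conditional density of $X_B$ given the remaining variables is proportional to $\exp\sum_{T\cap B\neq\emptyset}\phi_T$. Consequently,
$$e^{-2|B|\lambda}\le f(x_B\mid x_{-B})\le e^{2|B|\lambda},\tag{A.1}$$
and the same bounds hold for the marginal density of $X_B$. Also $q_u\asymp q\asymp1$.

For a fixed pair $u,v$, write $\Phi=\Phi_{uv}$. Let $\|g\|_Z$ be the norm in $L^2(dx_u\,dx_v)$ with the other coordinates fixed at $Z$.

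LEMMA A.1. *Let $\sigma^2=\sum_{T\supseteq\{u,v\}}\|\phi_T\|_2^2$. Then $I_{uv}\asymp E\|\Phi\|_Z^2\asymp\sigma^2$.*

PROOF. If two densities $g,g'$ have bounded logarithms, then
$$\mathrm{KL}(g,g')=\int g\,\varphi\{\log(g'/g)\}\asymp\int\log^2(g'/g).$$
Take $g=f(\cdot,\cdot\mid Z)$. If $g'$ is the product of its marginals, then $\Pi_u\Pi_v\log(g/g')=\Phi$. This gives $I_{uv}\ge cE\|\Phi\|_Z^2$.

The product of the marginals minimizes $\mathrm{KL}(g,\cdot)$ among product densities. For the reverse bound we may therefore take $g'\propto\exp(A_v\eta_u+A_u\eta_v)$. Then $\log(g/g')=\Phi-\log\iint g'e^\Phi$, and its norm is at most $C\|\Phi\|_Z$.

Finally, $\Phi$ depends on at most $D+1$ coordinates, or on two under Assumption 3.2′. The second equivalence follows from (A.1) and orthogonality. □

LEMMA A.2. *Under Assumption 3.2′, let $n\ge C\epsilon^{-4}(\epsilon^{-2/s}+L)$. With probability at least $1-\delta/(4p)$, the pilot of Step 1(a) satisfies $E(\hat\eta_u-\eta_u)^2\le C\epsilon^2$.*

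PROOF. The members of $\mathcal F_u$ are bounded by $C$ and satisfy $A_u\eta=0$. By (2.2) and (A.1),
$$Ee^{-\eta}-Ee^{-\eta_u}=E\Big[q_u\int\varphi(\eta_u-\eta)\,dx_u\Big]\asymp E(\eta-\eta_u)^2.\tag{A.2}$$
We have $|\mathcal P_{k_1}\phi_T|_*\le\|\phi_T\|_\infty$. So $\sum_{T\ni u}\mathcal P_{k_1}\phi_T$ lies in $\mathcal F_u$, and by (2.3) it is uniformly within $C\epsilon$ of $\eta_u$.

Consider the functions in the spaces $\mathcal S_{k_1}(T)$, $T\ni u$, $|T|\le2$, all of whose coefficients are $\pm\lambda$. There are at most $p2^{Ck_1^2}$ of them, they are uniformly bounded, and their convex hull contains $\mathcal F_u$. The Rademacher complexity of $\mathcal F_u$ is therefore at most $C\{(k_1^2+\log p)/n\}^{1/2}$. Symmetrization, contraction and the bounded differences inequality give, with the stated probability,
$$\sup_{\eta\in\mathcal F_u}|E_ne^{-\eta}-Ee^{-\eta}|\le C\{(k_1^2+L)/n\}^{1/2}\le\epsilon^2 .$$
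Now apply (A.2) to $\hat\eta_u$ and to the approximant. □

LEMMA A.3. *Under Assumption 3.2, let $\mathcal N_u$ be a fixed list of functions which are bounded by $C$, satisfy $A_u\eta=0$ and each depend on at most $D$ coordinates besides $x_u$. Suppose that some $\eta_0\in\mathcal N_u$ has $\|\eta_0-\eta_u\|_\infty\le C\epsilon$, and that $n\ge C\epsilon^{-4}(\log|\mathcal N_u|+L)$. With probability at least $1-\delta/(4p)$, the minimizer of (2.5) satisfies $E(\hat\eta_u-\eta_u)^4\le C\epsilon^4$.*

PROOF. Write $\rho=\|\eta'-\eta\|_4$. The summands of $H(\eta,\eta')$ are bounded. By (A.1), their variance is at most $C\int(\eta'-\eta)^6\le C\rho^4$. Bernstein's inequality and a union bound show that, with the stated probability, all pairs satisfy
$$|H-EH|\le C(\rho^2\epsilon^2+\epsilon^4)\le C\epsilon(\rho\vee\epsilon)^3.\tag{A.3}$$
Moreover,
$$EH(\eta,\eta')=E\Big[q_u\int e^{\eta_u-\eta}\,\Pi_u\{(\eta'-\eta)^3\}\,dx_u\Big].$$

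If $\eta=\eta_0$, we may replace the exponential by $e^{\eta_u-\eta_0}-1=O(\epsilon)$. Hence $|EH|\le C\epsilon\rho^3$. By (A.3), the criterion (2.5) is at most $C\epsilon$ at $\eta_0$, and so also at $\hat\eta_u$.

Next take $\eta'=\eta_0$ and $\Delta=\eta_0-\eta$, so that $e^{\eta_u-\eta}=e^\Delta+O(\epsilon)$. Fix $x_{-u}$, and let $\Delta_1,\Delta_2$ be the values of $\Delta$ at two independent uniform choices of $x_u$. Then
$$\int e^\Delta\,\Pi_u(\Delta^3)\,dx_u=\tfrac12E(e^{\Delta_1}-e^{\Delta_2})(\Delta_1^3-\Delta_2^3)\ge cE(\Delta_1-\Delta_2)^4\ge c\int\Delta^4dx_u .$$
The last step is Jensen's inequality, since $A_u\Delta=0$. Thus $EH(\eta,\eta_0)\ge c\rho^4-C\epsilon\rho^3$.

At $\eta=\hat\eta_u$, these facts give $c\rho^4\le C\epsilon(\rho\vee\epsilon)^3$, so $\rho\le C\epsilon$. The claim follows from (A.1). □

LEMMA A.4. *Under Assumption 3.2, let $\epsilon\le c$ and $n\ge CJ\epsilon^{-2-t/s}(L+J)$. With probability at least $1-\delta/(4p)$, the list of Step 1(c) contains a function uniformly within $C\epsilon$ of $\eta_u$.*

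PROOF. Let $B$ consist of $u$ and its neighbors. The operator $\mathcal Q$ is a projection which annihilates functions free of $x_u$. By (2.3), it is bounded in sup norm and $\|\mathcal Q\eta_u-\eta_u\|_\infty\le C\epsilon$.

The density of $X_B$ has the form $f_B=ge^{\eta_u}$, with $g$ free of $x_u$. It is an average of conditional densities which are uniformly Hölder continuous of order $s\wedge1$, and it satisfies (A.1). For any small constant $\kappa$, a histogram with sufficiently many bins therefore has $\|\log\tilde f-\log f_B\|_\infty\le\kappa$ with probability at least $1-\delta/(8p)$. On this event $\|\log(g/\tilde g)\|_\infty\le\kappa$.

Put $\Delta_j=\eta_u-\eta^{(j)}$ and $d_j=\|\Delta_j\|_\infty$. Then $d_0\le C(\kappa+\epsilon)$. Suppose that $d_j\le1$. Given the past, the mean of $\mu^{(j)}$ has density $(g/\tilde g)e^{\Delta_j}$. Since $\mathcal Q(g/\tilde g)=0$, its image under $\mathcal Q$ is
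$$\mathcal Q\Delta_j+\mathcal Q\big\{(g/\tilde g)(e^{\Delta_j}-1)-\Delta_j\big\}.$$
The second term is at most $C(\kappa+d_j)d_j$ in sup norm. For the first, note that $\eta^{(j)}+\mathcal Q\Delta_j=\mathcal Q\eta_u$.

Each coefficient of $\mathcal P_{k_1}\mu^{(j)}_T$ is an average of terms whose size and variance are at most $Ck_1^t$. There are at most $Ck_1^t$ coefficients. By Bernstein's inequality and the condition on $n$, the random part of $\mathcal Q\mu^{(j)}$ is uniformly at most $\epsilon$, except with conditional probability $\delta/(8pJ)$. Hence
$$d_{j+1}\le C(\kappa+d_j)d_j+C\epsilon .$$
For small $\kappa$ and $\epsilon$, induction gives $d_j\le1$ and $d_{j+1}\le d_j/2+C\epsilon$. So $B$ is not discarded, and $d_J\le C\epsilon$. □

The next lemma contains the marginal integration argument. Define
$$N_T=\sup\{\Gamma_T(h):h\in\mathcal S_{k_2}(T),\ \|h\|_2\le1\}.$$

LEMMA A.5. *Suppose that $\hat\eta_u$ and $\hat\eta_v$ are bounded by $C$. Suppose also that their errors are at most $C\epsilon$ in $L^4(P)$, or in $L^2(P)$ if $t=2$.*

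(i) *If $uv\notin\mathcal E$, then $\max_TN_T\le C\epsilon^2$.*

(ii) *If $uv\in\mathcal E$, then $\max_TN_T\ge cI_{uv}^{1/2}-C\epsilon^2$.*

PROOF. Put $\Delta_u=A_v(\eta_u-\hat\eta_u)$, which is free of $x_v$, and define $\Delta_v$ symmetrically. By (2.2) and (2.7), $\Gamma_T=\Gamma_T^0+\Gamma_T^1$, where
$$\Gamma^0_T(h)=E\Big[q\iint e^{\Delta_u+\Delta_v}\,\Pi_u\Pi_vh\Big],\qquad \Gamma^1_T(h)=E\Big[q\iint e^{\Delta_u+\Delta_v}(e^\Phi-1)\,\Pi_u\Pi_vh\Big].$$
The integrals are over $(x_u,x_v)$.

A function which is free of $x_u$ or of $x_v$ integrates to zero against $\Pi_u\Pi_vh$. In $\Gamma_T^0$ we may therefore replace $e^{\Delta_u+\Delta_v}$ by $(e^{\Delta_u}-1)(e^{\Delta_v}-1)$. The norm of this product factorizes, and so
$$|\Gamma_T^0(h)|\le CE\big[\|\Delta_u\|_Z\|\Delta_v\|_Z\|h\|_Z\big].$$
By Jensen's inequality and (A.1), $E\|\Delta_u\|_Z^j\le CE|\hat\eta_u-\eta_u|^j$ for $j=2,4$, and $E\|h\|_Z^2\le C\|h\|_2^2$. If $t=2$, then $\|h\|_Z=\|h\|_2$, and we use the Cauchy–Schwarz inequality. Otherwise we use Hölder's inequality with exponents $4,4,2$. In both cases,
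$$|\Gamma_T^0(h)|\le C\epsilon^2\|h\|_2.\tag{A.4}$$
This proves (i), since $\Gamma^1_T=0$ when $\Phi=0$.

For (ii), Lemma A.1 gives $|\Gamma_T^1(h)|\le C\sigma\|h\|_2$. Let the sums below run over the sets $T\supseteq\{u,v\}$ with $\phi_T\ne0$. There are at most $2^D$ such sets, and only one under Assumption 3.2′. Since $\Pi_u\Pi_v\phi_T=\phi_T$ and $y(e^y-1)\ge cy^2$ on bounded intervals,
$$\sum_T\Gamma_T^1(\phi_T)=E\Big[q\iint e^{\Delta_u+\Delta_v}(e^\Phi-1)\Phi\Big]\ge c\sigma^2 .$$
By (2.3), $\|\phi_T-\mathcal P_{k_2}\phi_T\|_2\le C\epsilon^2$. Combining these bounds with (A.4),
$$C\sigma\max_TN_T\ge\sum_T\Gamma_T(\mathcal P_{k_2}\phi_T)\ge c\sigma^2-C\epsilon^2\sigma .$$
Divide by $\sigma$ and use Lemma A.1. □

LEMMA A.6. *Condition on pilots bounded by $C$, and let Step 3 draw its $n'$ points from an unlimited sample. Let $x\ge1$ and $\omega=(\sqrt{Mx}+x)/n\le1$. With probability at least $1-2e^{-x}$,*
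$$cN_T^2-C\omega\le\hat Q_{uv,T}\le CN_T^2+C\omega .$$

PROOF. The vectors $W\chi(\xi)$ are bounded, and the density of $\xi$ lies between $e^{-2t\lambda}$ and $e^{2t\lambda}$. Put $\mu_R=E[W\chi(\xi)\mid\xi\in R]$. The components of $\sqrt M\,1_R\chi$, over all cubes $R$, form an orthonormal basis of $\mathcal S_{k_2}(T)$. Hence
$$N_T^2=M\sum_RP(\xi\in R)^2|\mu_R|^2\asymp M^{-1}\sum_R|\mu_R|^2.\tag{A.5}$$

The cubes are independent, and their counts are Poisson with means in $[\nu,C\nu]$. Let $w=\min(1,\nu^2)$. We claim that, for $0<\theta\le\theta_0$ with $\theta_0$ a small constant,
$$\begin{aligned}\log Ee^{\theta Y_R}&\le Cw(\theta m|\mu_R|^2+\theta^2),\\ \log Ee^{-\theta Y_R}&\le w(-c\theta m|\mu_R|^2+C\theta^2).\end{aligned}\tag{A.6}$$
Let $\iota$ be the indicator that $R$ contains at least $2m$ points.

Suppose first that $\nu<8$. Then $m=1$ and $E\iota\asymp w$. The variable $Y_R$ is bounded, with $EY_R=|\mu_R|^2E\iota$ and $EY_R^2\le Cw$. So (A.6) follows from $e^y\le1+y+y^2$ for $|y|\le1$.

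Now let $\nu\ge8$, so that $w=1$. Given $\iota=1$, write $G_R=\mu_R+\zeta/\sqrt m$ and $G'_R=\mu_R+\zeta'/\sqrt m$. The vectors $\zeta,\zeta'$ are independent, centered and of bounded dimension. By Hoeffding's lemma they are sub-Gaussian with a constant parameter. We have
$$Y_R=m|\mu_R|^2+\sqrt m\langle\mu_R,\zeta\rangle+\langle\sqrt m\mu_R+\zeta,\zeta'\rangle .$$
Integrate over $\zeta'$, and then apply the Cauchy–Schwarz inequality together with $Ee^{C\theta^2|\zeta|^2}\le e^{C'\theta^2}$. For $|\theta|\le\theta_0$ this gives
$$\log E[e^{\theta Y_R}\mid\iota=1]\le\theta m|\mu_R|^2+C\theta^2(1+m|\mu_R|^2).$$
The first line of (A.6) follows.

For the second line, put $y=\theta m|\mu_R|^2/2$. For small $\theta_0$ we have $y\le2m$ and $Ee^{-\theta Y_R}\le e^{C\theta^2}Ee^{-y\iota}$. Since $\nu\ge8m$, the Poisson Chernoff bound gives $P(\iota=0)\le e^{-3m}$. Thus $Ee^{-2m\iota}\le e^{-3m}+e^{-2m}\le e^{-m}$. By Jensen's inequality,
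$$Ee^{-y\iota}\le(Ee^{-2m\iota})^{y/(2m)}\le e^{-y/2},$$
which completes the proof of (A.6).

Put $\Lambda=M\min(\nu,\nu^2)\asymp wmM$. Sum (A.6) over $R$, use (A.5), and apply Markov's inequality with $\theta=\min\{\theta_0,\sqrt{x/(wM)}\}$. This yields the assertion with $(\sqrt{wMx}+x)/\Lambda$ in place of $\omega$. If $\nu\ge1$, that quantity is at most $C\omega$. If $\nu<1$, it is at most $C(\sqrt{Mx}/n+Mx/n^2)\le C\omega$. □

**A.2. Proofs of Theorems 3.1–3.3.**

PROOF OF THEOREM 3.1. We use the Kolmogorov–Tikhomirov bound ([27], Theorem 2.7.1). It states that a ball of $\|\cdot\|_{(s)}$ on $[0,1]^d$ has an $\epsilon$-net in sup norm of log cardinality at most $C\epsilon^{-d/s}$. Take such nets inside the sets of centered functions of norm at most $\lambda$.

Form $\mathcal N_u$ by choosing at most $D$ neighbors of $u$, choosing a net point for each of the at most $2^D$ potentials involved, and adding these points. The list satisfies the conditions of Lemma A.3, with
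$$\log|\mathcal N_u|\le D\log p+C\epsilon^{-t/s}.$$
Since $\epsilon^2=\gamma\alpha$, the sample size required by that lemma is at most $C_\gamma n_*$, where $C_\gamma$ may depend on $\gamma$. So all $p$ pilots satisfy the hypothesis of Lemma A.5, except with probability $\delta/4$.

Condition on the pilots, and apply Lemma A.6 with $x=(t+1)L$ to each of the at most $p^t$ statistics. We have $M\le C(\gamma\alpha)^{-t/s}$. Hence $n\ge C_\gamma n_*$ ensures $\omega\le\gamma^2\alpha^2$. The total failure probability of these bounds is at most $2p^te^{-x}\le\delta/4$. Also $P(n'>n)\le e^{-n/6}\le\delta/4$. Outside these events, Lemmas A.5 and A.6 give, for small $\gamma$,
$$\max_T\hat Q_{uv,T}\le C\gamma^2\alpha^2\quad(uv\notin\mathcal E),\qquad \max_T\hat Q_{uv,T}\ge c\alpha^2\quad(uv\in\mathcal E_\alpha).$$
Here $c$ and $C$ do not depend on $\gamma$. Fix $\gamma$ so small that $C\gamma^2<\gamma<c$. This proves (i).

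For (ii), the sample size required by Lemma A.4 is at most
$$C_\gamma\,\alpha^{-1-t/(2s)}\log(2/\alpha)\{L+\log(2/\alpha)\}.$$
If $L\le1/\alpha$, then $L\le\alpha^{-1/2}\sqrt L$, so this is at most $C_\gamma n_*$. Lemma A.4 holds for all vertices except with probability $\delta/4$. Each list has at most $p^D$ members and is independent of the second part of the sample. Lemma A.3 and the rest of the argument therefore apply as before.

All integrals in Steps 1(b), 1(c) and 2 are integrals of piecewise polynomials in at most $2D+1$ variables, on grids of size polynomial in $n$. This gives the bound on the running time. □

PROOF OF THEOREM 3.2. Use Lemma A.2 in place of Lemma A.3. The constants in Lemmas A.1, A.5 and A.6 do not involve the degree under Assumption 3.2′, so (3.1) follows as above.

The objective in Step 1(a) is convex, and its second derivative along segments parametrized by $[0,1]$ in $\mathcal F_u$ is bounded by $C$. The Frank–Wolfe method therefore has error at most $C/j$ after $j$ iterations ([11], Theorem 1), and $C\epsilon^{-2}\le Cn$ iterations suffice. Each iteration solves $p$ linear programs in $O(k_1^2)=O(n)$ variables. Once the values $\hat\eta_u(X)$ are stored, $A_v\hat\eta_u(X)$ is obtained by subtracting a single term. Steps 2 and 3 thus take time polynomial in $n$ for each pair. □

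PROOF OF THEOREM 3.3. Choose an infinitely differentiable $\psi$ with compact support in $(0,1)$, such that $\int\psi=0$ and $\int\psi^2=1$. Let $\beta=\sqrt3\,\alpha$, $k=\lfloor(\kappa/\alpha)^{1/s}\rfloor$ and $M=k^t$, where $\kappa$ is a small constant and $\alpha\le\kappa$. For a vector $\tau$ of $M$ signs, define
$$h_\tau(y)=\beta\sum_{i\in\{0,\ldots,k-1\}^t}\tau_i\prod_{l=1}^t\psi(ky_l-i_l),\qquad y\in[0,1]^t .$$
This function is centered, with $\|h_\tau\|_2=\beta$ and $\|h_\tau\|_{(s)}\le C\kappa$. Take $\kappa$ so small that $|h_\tau|\le1/2$ and $\|\log(1+h_\tau)\|_{(s)}\le4^{-t}\lambda$.

Choose $p_0=\lfloor p/t\rfloor$ disjoint sets $B_j$ of size $t$, and let $f_{j,\tau}=1+h_\tau(x_{B_j})$. By (2.1), this density satisfies Assumption 3.1. Its log full conditionals are $\log(1+h_\tau)$ or zero. For distinct $u,v\in B_j$, both conditional marginals given $Z$ are uniform, and so
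$$I_{uv}=\int(1+h_\tau)\log(1+h_\tau)\ge\beta^2/3=\alpha^2 .$$
The graph is therefore the clique on $B_j$, and $\mathcal E=\mathcal E_\alpha$. The uniform law $P_0$ has the empty graph.

Let $F_j$ be the event that the estimator returns the clique on $B_j$. These events are disjoint, and each is an error under $P_0$. Hence $P_0(F_j)\le\delta/p_0$ for some $j$. Let $\mathcal L$ be the likelihood ratio of the sample under $f_{j,\tau}$, averaged over uniform $\tau$. By the Cauchy–Schwarz inequality,
$$(1-\delta)^2\le(E_0\mathcal L1_{F_j})^2\le(\delta/p_0)\,E_0\mathcal L^2 .$$
Since $\delta\le1/4$, this implies $\log E_0\mathcal L^2\ge\frac12\log(p_0/\delta)\ge cL$.

On the other hand, for independent uniform $\tau$ and $\tau'$,
$$E_0\mathcal L^2=E\Big(1+\frac{\beta^2}M\sum_i\tau_i\tau_i'\Big)^n\le\cosh^M\!\Big(\frac{n\beta^2}M\Big)\le\exp\min\Big(\frac{n^2\beta^4}{2M},\,n\beta^2\Big).$$
Thus $n\beta^2\ge c\max(\sqrt{ML},L)$. Since $M\ge c\alpha^{-t/s}$, we conclude that $n\ge cn_*$. □
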